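\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.65in,height=8.1in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\codim}{codim}

\title[Sublevels of an arrangement of hemispheres]{An exact upper bound for the middle sublevels of an arrangement of hemispheres}
\author{Claude}
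\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Eckhoff, Linhart and Welzl conjectured that, among simple arrangements of $n$ hemispheres in $S^d$, the cyclic arrangement has the most vertices of level at most $k$, for each $k\leq (n-d-2)/2$. We prove this in every dimension for all $k$ in an interval of length proportional to $n$ at the top of that range. The proof uses polynomial interpolation in characteristic two, and it applies to all uniform oriented matroids.
\end{abstract}
\maketitle

\section{Introduction}
In 1970, McMullen~\cite{McM70} proved that cyclic polytopes have the most faces among polytopes with a given dimension and number of vertices. His theorem concerns a single cell of an arrangement. Let $a_1,\ldots,a_n$ be vectors in $\R^{d+1}$, any $d+1$ of them linearly independent. The hemispheres $\{x\in S^d\colon\langle a_i,x\rangle\geq0\}$ form a simple arrangement, and the \emph{level} of a point is the number of hemispheres that miss it. The cyclic arrangement is the one with $a_i=(1,i,\ldots,i^d)$, and it has the most vertices of level $0$.

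Eckhoff~\cite{Ec93}, Linhart~\cite{Li94} and Welzl~\cite{We01} conjectured, in slightly different forms, that it also has the most vertices of level at most $k$, whenever $0\leq k\leq(n-d-2)/2$. This is the Generalized Upper Bound Conjecture. We use the spherical form, as stated in \cite{SW25}, which includes the assertion that points on the moment curve have the most $(\leq k)$-facets.

Clarkson and Shor~\cite{CS89} found the right order of magnitude for fixed $d$, and Wagner~\cite{Wa06} proved the conjecture up to a factor of $4$. The exact bound is due to Peck~\cite{Pe85} and to Alon and Gy\H{o}ri~\cite{AG86} for $d=2$, to Linhart~\cite{Li94} for affine halfspaces with $d\leq4$, and to Welzl~\cite{We01} for point sets in $\R^3$. More recently, Streltsova and Wagner~\cite{SW25} proved it for $n=d+4$, where it is equivalent to the Harary--Hill conjecture for drawings by spherical arcs. Consequences for crossing numbers in higher dimensions appear in \cite{HNS26}. For $d\geq5$ and large $n$, these results give the exact bound for no $k\geq1$.

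Here we prove the conjectured inequality, in every dimension, whenever
\begin{equation}\label{eq:range}
1\leq n-d-2k-1<\frac{n-d}{\gamma_d},\qquad\text{where }
\gamma_d=16\bigl(\lceil d/2\rceil+1\bigr)^{\lceil d/2\rceil}.
\end{equation}
This is Corollary~\ref{cor:main}. For fixed $d$ and large $n$, it covers a positive proportion of the values of $k$. It does not settle the whole conjecture, since we prove nothing for smaller $k$, or for faces other than vertices.

Two ingredients of the proof are borrowed. The self-orthogonal space of polynomials in \S\ref{ss:identity} generalizes the one in OpenAI's proof of the Harary--Hill conjecture~\cite{OAI26}; see the exposition by Balko~\cite{Ba26}. Lemma~\ref{lem:aniso} is an instance of the characteristic two anisotropy method of Papadakis and Petrotou~\cite{PP20}, and it extends a two-variable calculation of Schaefer and \v{S}tefankovi\v{c}~\cite{SS26}. The proofs for crossing numbers show that a certain evaluation map is injective. Away from the middle level, that map can have a kernel. Our main step is to show that such a kernel forces a much larger surplus of vertices at levels nearer the middle.

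\section{Background and notation}
\subsection{Sign vectors and levels}
Throughout, $n>d\geq1$, $N=n-d$, and $[n]=\{1,\ldots,n\}$. For a sign vector $x\in\{+,-,0\}^n$, let $x^+$, $x^-$ and $x^0$ be the sets of positions carrying each sign. The \emph{level} of $x$ is $\abs{x^-}$. A face of an arrangement is recorded by the signs of the functions $\langle a_i,\cdot\rangle$ on it. A vertex of a simple arrangement then has $d$ zeros and $N$ nonzero signs.

Let $c_\ell=c_\ell(n,d)$ be the number of vertices of level $\ell$ in the cyclic arrangement. The two vertices with zero set $D$ are the sign vectors of the real polynomials $\pm\prod_{i\in D}(X-i)$ on $[n]$. The set $D$ cuts its complement into $d+1$ intervals, possibly empty, and the signs alternate from one interval to the next. Counting the possible lengths gives
\begin{equation}\label{eq:cyclic}
c_\ell=\binom{j+\ell}{j}\binom{j+N-\ell}{j}\cdot
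\begin{cases}
2&\text{if $d=2j+1$;}\\
n/(j+1)&\text{if $d=2j+2$.}
\end{cases}
\end{equation}

\subsection{Odd cycles in the cube}
We identify a sign vector $x$ with a face of the cube $[-1,1]^n$, of dimension $\abs{x^0}$. Its facets are obtained by changing one zero to a nonzero sign. The following properties are all that we use about arrangements.

\begin{definition}\label{def:odd}
An \emph{odd $d$-cycle} is a set $\cV$ of $d$-faces of the cube such that
\begin{enumerate}
\item $-\cV=\cV$;
\item each $(d-1)$-face of the cube lies in an even number of members of $\cV$;
\item for each $d$-subset $D$ of $[n]$, the number of pairs $\{y,-y\}\subseteq\cV$ with $y^0=D$ is odd.
\end{enumerate}
Let $\cV_\ell$ consist of the members of level $\ell$, and put $v_\ell=\abs{\cV_\ell}$.
\end{definition}

\begin{lemma}\label{lem:odd}
The vertices of a simple arrangement in $S^d$ form an odd $d$-cycle.
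\end{lemma}
\begin{proof}
Any $d$ of the bounding spheres meet in one antipodal pair of vertices, which gives (1) and (3). By simplicity, changing one zero of a vertex to either sign produces an edge of the arrangement. The members of $\cV$ containing the corresponding face of the cube are the two ends of that edge, which gives (2).
\end{proof}

The same proof applies to arrangements of pseudospheres, and hence to the cocircuits of any uniform oriented matroid of rank $d+1$.

\subsection{Forms on pairs of polynomials}
Let $\K={\mathbb F}_2(t_0,t_1,\ldots,t_n)$, where the $t_i$ are indeterminates. All linear algebra below is over this infinite field of characteristic two. For sets of indices $S$ and $T$, put
\[
p_S=\prod_{i\in S}(X-t_i),\qquad
\Delta(S)=\prod_{\substack{i,i'\in S\\ i<i'}}(t_i-t_{i'}),\qquad
\rho(S,T)=\prod_{i\in S,\,i'\in T}(t_i-t_{i'}).
\]
For disjoint $S$ and $T$, we have $\Delta(S\cup T)=\Delta(S)\Delta(T)\rho(S,T)$.

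Let $\cP_s$ be the space of polynomials in $\K[X]$ of degree at most $s$. Let $E_{a,b}(s,s')$ be the space of polynomial functions $F(p,q)$ on $\cP_s\times\cP_{s'}$ that are homogeneous of degree $a$ in $p$ and of degree $b$ in $q$. Its dimension is $\binom{s+a}{a}\binom{s'+b}{b}$. We write $\overline F(p,q)=F(q,p)$. If $x$ is a sign vector with $\abs{x^-}=s$ and $\abs{x^+}=s'$, we put
\[
F(x)=F(p_{x^-},p_{x^+}).
\]

For $z\in\K$, define linear forms by $u_z(p,q)=p(z)$ and $w_z(p,q)=q(z)$. Any $s+1$ of the $u_z$ are coordinates on $\cP_s$, and similarly for the $w_z$. For $A\subseteq[n]$, abbreviate $u_A=\prod_{i\in A}u_{t_i}$ and $w_A=\prod_{i\in A}w_{t_i}$. We will also use the restriction maps
\[
(R_zF)(p,q)=F((X-z)p,q),\qquad (R'_zF)(p,q)=F(p,(X-z)q),
\]
which lower $s$ and $s'$ by one, respectively. Both are surjective and respect products. The kernel of $R_z$ consists of the multiples of $u_z$, and the kernel of $R'_z$ of the multiples of $w_z$.

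\begin{lemma}\label{lem:interp}
Let $Z\subseteq\K$ have $s+a$ elements. The products of $a$ distinct forms $u_z$, $z\in Z$, are a basis for the forms of degree $a$ on $\cP_s$. Such a form is zero if it vanishes at every monic polynomial of degree $s$ with $s$ distinct roots in $Z$.
\end{lemma}
\begin{proof}
The product indexed by $D\subseteq Z$ is nonzero at exactly one of these polynomials, the one with root set $Z\setminus D$. The number of products is $\binom{s+a}{a}$, which is the dimension of the space of forms.
\end{proof}

The next lemma is a weak version of the theorems of Macaulay and Green on Hilbert functions; see \cite{Gr89}.

\begin{lemma}\label{lem:growth}
Let $U$ be a subspace of $E_{a,b}(s,s')$, where $s'\geq1$.
\begin{enumerate}
\item The products of elements of $U$ with linear forms in $p$ span a space of dimension at least $\frac{s+1}{a+1}\dim U$.
\item For some $z\in\K$, we have $\dim R'_zU\geq\bigl(1-\frac{b}{s'+1}\bigr)\dim U$.
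\end{enumerate}
\end{lemma}
\begin{proof}
Use $s+1$ of the $u_z$ and $s'+1$ of the $w_z$ as variables, and fix a monomial order. The nonzero elements of $U$ have exactly $\dim U$ different leading monomials. Multiply each by each of the $s+1$ variables $u_z$. No monomial arises more than $a+1$ times, which proves (1).

Each leading monomial involves at most $b$ of the variables $w_z$. So one of these variables divides at most $\frac{b}{s'+1}\dim U$ of the leading monomials. For that $z$, this number bounds $\dim(U\cap\ker R'_z)$, which proves (2).
\end{proof}

\subsection{Anisotropy}
The squarefree monomials $t_S=\prod_{i\in S}t_i$ are linearly independent over the subfield of squares in $\K$. We will use this through the following lemma. Call a quadratic form $Q$ \emph{additive} if $Q(F+G)=Q(F)+Q(G)$ for all $F$ and $G$.

\begin{lemma}\label{lem:aniso}
Let $d=2j+1$. Suppose that $I$ is $[n]$ or $[n]\cup\{0\}$, and that $\abs{I}=2s+1+d$. Let $Q$ be an additive quadratic form on $E_{j+1,j}(s,s)$ such that
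\[
Q(u_Aw_B)=\Delta(I)/\Delta(I\setminus(A\cup B))
\]
for all disjoint $A,B\subseteq[n]$ of sizes $j+1$ and $j$. If $Q(F)=0$, then $F(p,p)=0$ for all $p\in\cP_s$.
\end{lemma}
\begin{proof}
Put $D=A\cup B$ and $T=I\setminus D$, so that $\abs{T}=2s+1$. Expand the Vandermonde determinant $\Delta(T)$ along its $s$ rows of odd exponent. In characteristic two, the result is
\[
\Delta(T)=\sum_{S\subseteq T,\ \abs{S}=s}t_S\,\Delta(S)^2\Delta(T\setminus S)^2.
\]
Dividing by $\Delta(T)^2$ gives
\[
\frac1{\Delta(T)}=\sum_{S\subseteq T,\ \abs{S}=s}\frac{t_S}{\rho(S,T\setminus S)^2}
=\sum_{S\subseteq I,\ \abs{S}=s}t_S\Bigl(\frac{\rho(S,D)}{\rho(S,I\setminus S)}\Bigr)^2,
\]
since $\rho(S,D)=0$ when $S$ meets $D$. Now $\rho(S,D)=(u_Aw_B)(p_S,p_S)$, so the formula
\begin{equation}\label{eq:Q}
Q(F)=\Delta(I)\sum_{S\subseteq I,\ \abs{S}=s}t_S\Bigl(\frac{F(p_S,p_S)}{\rho(S,I\setminus S)}\Bigr)^2
\end{equation}
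holds for $F=u_Aw_B$.

Since $n\geq2s+d$, the set $[n]$ has disjoint subsets of sizes $s+j+1$ and $s+j$. By Lemma~\ref{lem:interp}, the forms $u_Aw_B$ therefore span $E_{j+1,j}(s,s)$. Both sides of \eqref{eq:Q} are additive quadratic forms, so \eqref{eq:Q} holds for all $F$. If $Q(F)=0$, then every $F(p_S,p_S)$ vanishes. Apply Lemma~\ref{lem:interp} to the form $F(p,p)$, which has degree $d$.
\end{proof}

\section{Counting vertices near the middle level}
Until \S\ref{ss:main}, we assume that $d=2j+1$ and $N\geq3$, and we fix an odd $d$-cycle $\cV$.

\subsection{An interpolation identity}\label{ss:identity}
The cube is acyclic, so $\cV$ is the boundary, modulo $2$, of a set $\cL$ of $(d+1)$-faces. Let $\cL_s$ consist of those of level $s$. For $0\leq s\leq N-1$, define a linear functional on $E_{d,d}(s,N-1-s)$ by
\[
\lambda_s(\Phi)=\sum_{x\in\cL_s}\Delta(x^0)\Phi(x).
\]

\begin{proposition}\label{prop:identity}
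For $1\leq\ell\leq N-1$, $\Phi\in E_{d,d}(\ell,N-\ell)$ and $z\in\K$,
\begin{equation}\label{eq:identity}
\sum_{y\in\cV_\ell}\Delta(y^0)\,p_{y^0}(z)\,\Phi(y)=\lambda_{\ell-1}(R_z\Phi)+\lambda_\ell(R'_z\Phi).
\end{equation}
Moreover, for $0\leq s\leq N-2$ and $\Psi\in E_{d,d}(s,N-1-s)$,
\begin{equation}\label{eq:symmetry}
\lambda_s(\Psi)=\lambda_{N-1-s}(\overline\Psi).
\end{equation}
\end{proposition}
\begin{proof}
Since $\cV=\partial\cL$, we may take the sum on the left of \eqref{eq:identity} over all pairs consisting of a face $x\in\cL$ and a facet $y$ of $x$ of level $\ell$. Then $x$ has level $\ell-1$ or $\ell$.

If $x\in\cL_{\ell-1}$, those facets are obtained by placing a minus sign at some $i$ in $T=x^0$. The polynomial $f(t)=(R_t\Phi)(x)$ has degree at most $d$, and $\abs{T}=d+1$. By Lagrange interpolation, the contribution of $x$ is
\[
\sum_{i\in T}\Delta(T\setminus i)\,p_{T\setminus i}(z)f(t_i)
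=\Delta(T)\sum_{i\in T}\frac{p_{T\setminus i}(z)}{p_{T\setminus i}(t_i)}f(t_i)=\Delta(T)f(z).
\]
These contributions add up to $\lambda_{\ell-1}(R_z\Phi)$. In the same way, $\cL_\ell$ contributes $\lambda_\ell(R'_z\Phi)$.

For \eqref{eq:symmetry}, we may assume by linearity that $\Psi$ is a multiple of some $w_z$. Put $\ell=s+1$ and write $\Psi=R_z\Phi$, where $\Phi$ is also a multiple of $w_z$. The right side of \eqref{eq:identity} is then $\lambda_s(\Psi)$. For $\overline\Phi$, at level $N-\ell$, it is $\lambda_{N-1-s}(\overline\Psi)$. The two left sides agree, because $-\cV_\ell=\cV_{N-\ell}$.
\end{proof}

For $1\leq\ell\leq N-1$, let $K_\ell$ and $\cC_\ell$ be the kernel and image of the evaluation map
\[
E_{j,j}(\ell,N-\ell)\longrightarrow\K^{\cV_\ell}.
\]
Give the target the nondegenerate bilinear form $\langle f,g\rangle=\sum_y\Delta(y^0)f(y)g(y)$. Call $z\in\K$ \emph{admissible} if $z\notin\{t_1,\ldots,t_n\}$.

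Take $z$ admissible and $\Phi=u_zw_zGH$ in \eqref{eq:identity}, where $G,H\in E_{j,j}(\ell,N-\ell)$. The right side vanishes, and the left side is $p_{[n]}(z)\langle G,H\rangle$. Hence $\cC_\ell\subseteq\cC_\ell^\perp$. Put
\[
\kappa_\ell=\dim K_\ell,\qquad \pi_\ell=\dim\cC_\ell^\perp/\cC_\ell=v_\ell-2\dim\cC_\ell.
\]
By \eqref{eq:cyclic}, $c_\ell=2\dim E_{j,j}(\ell,N-\ell)$, so
\begin{equation}\label{eq:count}
v_\ell-c_\ell=\pi_\ell-2\kappa_\ell.
\end{equation}
The map $G\mapsto\overline G$ shows that $\kappa_\ell=\kappa_{N-\ell}$.

\begin{example}\label{ex:pentagon}
Let $d=1$, and let $a_1,\ldots,a_5$ be the vertices of a regular pentagon centred at the origin. All ten vertices of the arrangement have level $2$, while $c_\ell=2$ for $0\leq\ell\leq4$. Here $j=0$, so the forms are constants. We find $(\kappa_1,\kappa_2,\kappa_3)=(1,0,1)$ and $(\pi_1,\pi_2,\pi_3)=(0,8,0)$. Thus \eqref{eq:count} can be negative at one level, and the compensation must come from another.
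\end{example}

\subsection{Passing between levels}
For $0\leq s\leq N-1$, let $\Lambda_s$ be the space of forms $F\in E_{j+1,j}(s,N-1-s)$ such that
\[
\lambda_s(FH)=0\quad\text{for all }H\in E_{j,j+1}(s,N-1-s),
\]
and put $m_s=\dim\Lambda_s$. For $1\leq\ell\leq N-1$, let $M_\ell$ be the space of forms $F\in E_{j+1,j}(\ell,N-\ell)$ that vanish on $\cV_\ell$ and satisfy
\[
R_zF\in\Lambda_{\ell-1}\quad\text{and}\quad R'_zF\in\Lambda_\ell\qquad\text{for all }z\in\K.
\]
A single one of these restrictions controls all the others.

\begin{lemma}\label{lem:one}
Suppose that $F\in E_{j+1,j}(\ell,N-\ell)$ vanishes on $\cV_\ell$, and that $R_{z_0}F\in\Lambda_{\ell-1}$ for some $z_0\in\K$. Then $F\in M_\ell$.
\end{lemma}
\begin{proof}
By \eqref{eq:identity}, for all $z\in\K$ and $H\in E_{j,j+1}(\ell,N-\ell)$,
\begin{equation}\label{eq:twosides}
\lambda_{\ell-1}(R_zF\cdot R_zH)=\lambda_\ell(R'_zF\cdot R'_zH).
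\end{equation}
Define a functional on $E_{j,j+1}(\ell-1,N-\ell)$ by $\beta_z(G)=\lambda_{\ell-1}(R_zF\cdot G)$. It is a polynomial in $z$ of degree at most $j+1$. If $G$ is a multiple of $w_z$, then $G=R_zH$ for a multiple $H$ of $w_z$, and \eqref{eq:twosides} gives $\beta_z(G)=0$. Therefore
\[
\beta_z=\phi_z\circ R'_z
\]
for a unique functional $\phi_z$ on $E_{j,j+1}(\ell-1,N-\ell-1)$.

Substituting $(q-q(z))/(X-z)$ for $q$ gives a right inverse of $R'_z$ that is polynomial in $z$. So $\phi_z$ is polynomial in $z$ as well. On the forms considered here, $R'_z$ has degree $j+1$ in $z$. Its leading coefficient is restriction from $\cP_{N-\ell}$ to the subspace $\cP_{N-\ell-1}$, which is surjective. If $\phi_z$ had degree $e>0$, then $\beta_z$ would have degree $e+j+1$, which is impossible. Hence $\phi_z$ is independent of $z$.

By hypothesis $\beta_{z_0}=0$, so $\phi_z$ and $\beta_z$ vanish for all $z$. That is, $R_zF\in\Lambda_{\ell-1}$. Since $R'_z$ is surjective, \eqref{eq:twosides} then shows that $R'_zF\in\Lambda_\ell$.
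\end{proof}

\begin{proposition}\label{prop:exact}
For $1\leq\ell\leq N-1$ and each admissible $z$, there is an exact sequence
\[
0\longrightarrow K_\ell\xrightarrow{\ u_z\ }M_\ell\xrightarrow{\ R_z\ }\Lambda_{\ell-1}\longrightarrow\cC_\ell^\perp/\cC_\ell.
\]
\end{proposition}
\begin{proof}
If $G\in K_\ell$, then $u_zG$ vanishes on $\cV_\ell$ and $R_z(u_zG)=0$. So $u_zG\in M_\ell$, by Lemma~\ref{lem:one}. The form $u_z$ vanishes nowhere on $\cV_\ell$, so every element of $M_\ell\cap\ker R_z$ arises in this way.

Given $F'\in\Lambda_{\ell-1}$, choose $F\in E_{j+1,j}(\ell,N-\ell)$ with $R_zF=F'$, and let $f$ be the function $F/u_z$ on $\cV_\ell$. For $H\in E_{j,j}(\ell,N-\ell)$, applying \eqref{eq:identity} to $w_zFH$ gives
\[
p_{[n]}(z)\langle f,H\rangle=\lambda_{\ell-1}(F'\cdot w_zR_zH)=0.
\]
Thus $f\in\cC_\ell^\perp$. As the choice of $F$ varies, $f$ runs through a coset of $\cC_\ell$, and this coset defines the last map. It is zero exactly when $F$ can be chosen to vanish on $\cV_\ell$. By Lemma~\ref{lem:one}, this happens exactly when $F'\in R_zM_\ell$.
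\end{proof}

\begin{corollary}\label{cor:steps}
For $j<\ell<N-j$,
\[
\kappa_\ell\leq\frac{j+1}{\ell-j}\,m_{\ell-1}
\qquad\text{and}\qquad
m_{\ell-1}\leq\pi_\ell+\Bigl(1+\frac{j}{N-\ell+1-j}\Bigr)m_\ell.
\]
\end{corollary}
\begin{proof}
The $u_z$ with $z$ admissible span the linear forms in $p$. So Proposition~\ref{prop:exact} and Lemma~\ref{lem:growth}(1) give
\[
\frac{\ell+1}{j+1}\,\kappa_\ell\leq\dim M_\ell\leq\kappa_\ell+m_{\ell-1},
\]
and the first inequality follows. The exact sequence also gives $m_{\ell-1}\leq\pi_\ell+\dim M_\ell$. Since $R'_zM_\ell\subseteq\Lambda_\ell$ for all $z$, Lemma~\ref{lem:growth}(2) gives $\bigl(1-\frac{j}{N-\ell+1}\bigr)\dim M_\ell\leq m_\ell$. Together these prove the second inequality.
\end{proof}

\subsection{The middle level}
Let $h=\lceil N/2\rceil$. Corollary~\ref{cor:steps} reduces our task to bounding $m_{h-1}$. This is where condition (3) of Definition~\ref{def:odd} is needed.

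\begin{proposition}\label{prop:diagonal}
Let $F\in M_h$. If $p$ and $q$ are monic of degrees $h$ and $N-h$, and $q$ divides $p$, then $F(p,q)=0$.
\end{proposition}
\begin{proof}
Fix a $d$-subset $D$ of $[n]$. Let $b_\ell$ count the $y\in\cV_\ell$ with $y^0=D$, and let $e_s$ count the $x\in\cL_s$ with $x^0\supseteq D$. Each such $x$ has exactly two facets with zero set $D$, of levels $s$ and $s+1$. Hence $b_\ell\equiv e_{\ell-1}+e_\ell$ modulo $2$, where $e_{-1}=0$, and so $e_{h-1}\equiv b_0+\cdots+b_{h-1}$. Condition (3) now says that
\begin{equation}\label{eq:parity}
e_{h-1}\text{ is odd if $N$ is odd,}\qquad e_{h-1}+b_h/2\text{ is odd if $N$ is even.}
\end{equation}
Next, let $x$ be any face of the cube of dimension $d$ or $d+1$. From the definitions,
\begin{equation}\label{eq:weight}
\Delta(x^0)\,(u_Dw_D)(x)=
\begin{cases}
\Delta([n])/\Delta([n]\setminus D)&\text{if $x^0\supseteq D$;}\\
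0&\text{otherwise.}
\end{cases}
\end{equation}
Note also that if $G=u_Aw_B$, with $D$ the disjoint union of $A$ and $B$, then $G\overline G=u_Dw_D$.

Suppose first that $N=2h-1$. Define $Q(G)=\lambda_{h-1}(G\overline G)$ on $E_{j+1,j}(h-1,h-1)$. This form is additive by \eqref{eq:symmetry}. By \eqref{eq:parity} and \eqref{eq:weight}, it satisfies the hypothesis of Lemma~\ref{lem:aniso} with $I=[n]$. It vanishes on $\Lambda_{h-1}$, and in particular on each $R_zF$. Writing $p=(X-z)q$, we obtain $F(p,q)=(R_zF)(q,q)=0$.

Now suppose that $N=2h$, so that $p=q$. Put $z=t_0$, and define a quadratic form on $E_{j+1,j}(h,h)$ by
\[
Q(G)=\sum_{\{y,-y\}\subseteq\cV_h}\Delta(y^0)\,p_{y^0}(z)\,G(y)G(-y)+\lambda_{h-1}\bigl(R_z(G\overline G)\bigr).
\]
With $\Phi=G\overline H$, the difference $Q(G+H)-Q(G)-Q(H)$ equals
\[
\sum_{y\in\cV_h}\Delta(y^0)\,p_{y^0}(z)\,\Phi(y)+\lambda_{h-1}(R_z\Phi)+\lambda_{h-1}(R_z\overline\Phi).
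\]
The last term is $\lambda_h(R'_z\Phi)$ by \eqref{eq:symmetry}, so the sum vanishes by \eqref{eq:identity}. Thus $Q$ is additive. Since $R_z(u_Dw_D)=p_D(z)u_Dw_D$, equations \eqref{eq:parity} and \eqref{eq:weight} give
\[
Q(u_Aw_B)=p_D(t_0)\,\frac{\Delta([n])}{\Delta([n]\setminus D)}=\frac{\Delta(I)}{\Delta(I\setminus D)},\qquad I=[n]\cup\{0\}.
\]
Finally $Q(F)=0$, because $F$ vanishes on $\cV_h$ and $R_zF\in\Lambda_{h-1}$. Lemma~\ref{lem:aniso} shows that $F(p,p)=0$.
\end{proof}

To get more zeros, we lift a form from $\Lambda_{h-1}$ to $M_h$ at one value of $z$ and restrict it at another. This exchanges one root of $p$, at the cost of at most $\pi_h$ linear conditions.

\begin{proposition}\label{prop:middle}
We have $\displaystyle m_{h-1}\leq\frac{(j+2)^{j+1}}{j+1}\,\pi_h$.
\end{proposition}
\begin{proof}
Choose distinct admissible $z_1,\ldots,z_{j+1}$, and put $r_i=(X-z_1)\cdots(X-z_i)$. In this proof, $p$ and $q$ denote monic polynomials of degrees $h-1$ and $N-h$ that split over $\K$. For $1\leq i\leq j+1$, let
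\[
U_i=\{G\in\Lambda_{h-1}\colon G(p,q)=0\text{ whenever $q$ divides $r_ip$}\}.
\]
Proposition~\ref{prop:diagonal} gives $R_{z_1}M_h\subseteq U_1$. By Proposition~\ref{prop:exact}, the codimension of $U_1$ in $\Lambda_{h-1}$ is at most $\pi_h$. We claim that, for $1\leq i\leq j$,
\begin{equation}\label{eq:codim}
\codim U_{i+1}\leq\pi_h+(j+2)\codim U_i.
\end{equation}

Let $M'$ consist of those $F\in M_h$ with $R_zF\in U_i$ for all $z$. For each $F\in M_h$, the restriction $R_zF$ is a polynomial in $z$ of degree at most $j+1$, with coefficients in $\Lambda_{h-1}$. Hence $M'$ has codimension at most $(j+2)\codim U_i$ in $M_h$. By Proposition~\ref{prop:exact}, the claim will follow from the inclusion $R_{z_{i+1}}M'\subseteq U_{i+1}$.

So let $F\in M'$, and suppose that $q$ divides $r_{i+1}p$. Put $\tilde p=(X-z_{i+1})p$, and write $r_i\tilde p=qq'$. We must show that $F(\tilde p,q)=0$. If $\tilde p$ and $q'$ have a common root $z$, then $q$ divides $r_i\tilde p/(X-z)$, and
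\[
F(\tilde p,q)=(R_zF)\bigl(\tilde p/(X-z),q\bigr)=0,
\]
because $R_zF\in U_i$. Otherwise $\tilde p$ divides $q$. Since $h\geq N-h$, this forces $\tilde p=q$, and Proposition~\ref{prop:diagonal} applies. This proves \eqref{eq:codim}, and therefore
\[
\codim U_{j+1}\leq\bigl(1+(j+2)+\cdots+(j+2)^j\bigr)\pi_h\leq\frac{(j+2)^{j+1}}{j+1}\,\pi_h.
\]

It remains to check that $U_{j+1}=0$. Let $G\in U_{j+1}$, and let $p$ have distinct roots, none of them among the $z_i$. Then $r_{j+1}p$ has $h+j\geq(N-h)+j$ distinct roots. By Lemma~\ref{lem:interp}, the form $G(p,\cdot)$ of degree $j$ is zero. A second application of that lemma, in the first variable, gives $G=0$.
\end{proof}

\subsection{The main result}\label{ss:main}
We now allow $d$ of either parity, and sum \eqref{eq:count} over a band of levels around the middle. Recall the constant $\gamma_d$ from \eqref{eq:range}.

\begin{theorem}\label{th:main}
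Let $\cV$ be an odd $d$-cycle in the $n$-cube, and let $k$ be an integer with $1\leq N-2k-1<N/\gamma_d$. Then
\[
\sum_{k<\ell<N-k}v_\ell\ \geq\sum_{k<\ell<N-k}c_\ell(n,d).
\]
Equality holds only if $v_\ell=c_\ell(n,d)$ for every $\ell$ with $k<\ell<N-k$.
\end{theorem}

A simple arrangement has $2\binom nd$ vertices, and $v_\ell=v_{N-\ell}$. For an arrangement, then, the left side above is $2\binom nd-2(v_0+\cdots+v_k)$, and likewise on the right. With Lemma~\ref{lem:odd}, this gives the Generalized Upper Bound Conjecture for vertices in the range \eqref{eq:range}.

\begin{corollary}\label{cor:main}
If $k$ satisfies \eqref{eq:range}, a simple arrangement of $n$ hemispheres in $S^d$ has at most $c_0(n,d)+\cdots+c_k(n,d)$ vertices of level at most $k$. The same bound holds for the cocircuits with at most $k$ negative entries in a uniform oriented matroid of rank $d+1$ on $n$ elements. The cyclic arrangement attains the bound.
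\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $d=2j+1$. Put
\[
g=N-2k-1,\qquad C=(j+2)^{j+1},\qquad \Pi=\sum_{k<\ell<N-k}\pi_\ell.
\]
The band $k<\ell<N-k$ has $g$ levels, one of which is $h$, and our hypothesis is that $16Cg<N$. For $\ell$ in the band, both $\ell-j$ and $N-\ell-j$ are at least
\[
k+1-j\geq N/2-g/2-j\geq N/2-Cg\geq N/4.
\]
Corollary~\ref{cor:steps} therefore gives
\[
\kappa_\ell\leq\frac{4(j+1)}{N}\,m_{\ell-1},\qquad
m_{\ell-1}\leq\pi_\ell+\Bigl(1+\frac{4j}{N}\Bigr)m_\ell.
\]
Iterate the second inequality until it reaches $m_{h-1}$, and then apply Proposition~\ref{prop:middle}. Since $(1+4j/N)^g\leq\exp(1/4)<2$, we obtain, for $k<\ell\leq h$,
\[
m_{\ell-1}\leq2\Bigl(\sum_{i=\ell}^{h-1}\pi_i+\frac{C}{j+1}\,\pi_h\Bigr)\leq\frac{2C}{j+1}\,\Pi.
\]
Hence $\kappa_\ell\leq8C\Pi/N$ for $k<\ell\leq h$. As $\kappa_\ell=\kappa_{N-\ell}$, the same bound holds throughout the band. By \eqref{eq:count},
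\[
\sum_{k<\ell<N-k}(v_\ell-c_\ell)=\Pi-2\sum_{k<\ell<N-k}\kappa_\ell\geq\Bigl(1-\frac{16Cg}{N}\Bigr)\Pi\geq0.
\]
If the left side is zero, then $\Pi=0$. In that case $\pi_\ell=\kappa_\ell=0$, and so $v_\ell=c_\ell$, for every $\ell$ in the band.

Now suppose that $d=2j+2$. For $i\in[n]$, let $\cV/i$ consist of the $y\in\cV$ with $i\in y^0$, with the $i$th coordinate deleted. The three conditions of Definition~\ref{def:odd} pass to $\cV/i$, so it is an odd $(d-1)$-cycle in the $(n-1)$-cube. The value of $N$ is unchanged, and $\gamma_{d-1}=\gamma_d$. By double counting and \eqref{eq:cyclic},
\[
d\,v_\ell(\cV)=\sum_{i=1}^n v_\ell(\cV/i),\qquad d\,c_\ell(n,d)=n\,c_\ell(n-1,d-1).
\]
Both assertions follow by applying the odd case to each $\cV/i$ and summing.
\end{proof}

\begin{example}
Let $d=5$, so that $\gamma_5=1024$. Given $n$ points in general position in $\R^5$, append a coordinate $1$ to each. The vertices of level $\ell$ in the resulting arrangement correspond to the oriented hyperplanes that pass through five of the points and have $\ell$ points on their negative side. So, if $1\leq n-6-2k<(n-5)/1024$, the number of $(\leq k)$-facets is at most
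\[
2\sum_{\ell=0}^k\binom{\ell+2}{2}\binom{n-3-\ell}{2},
\]
with equality for points on the moment curve.
\end{example}

\begin{remark}
Two losses limit the range \eqref{eq:range}. The first is the constant in Proposition~\ref{prop:middle}, which we have not tried to optimize. For $N=3$, the local detector theorem of Schaefer and \v{S}tefankovi\v{c}~\cite{SS26} shows that a pairing of the kind defining $\Lambda_{h-1}$ is nondegenerate. Our argument does not decide whether this holds for all odd $N$.

The second loss would remain even so. Corollary~\ref{cor:steps} allows each $\kappa_\ell$ to be as large as a constant times $d\,\Pi/N$, so it cannot by itself handle a band of more than $O(N/d)$ levels. Reaching every $k$ by this method would require a sharper comparison between adjacent levels.
\end{remark}

\end{document}
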